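# Near-unity stripe contrast in weakly miscible spin-orbital-angular-momentum coupled Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stripes in Raman-coupled $^{87}$Rb condensates are faint because the two spin states are barely miscible. With spin-orbital-angular-momentum coupling (SOAMC), a contrast of about 30% has been predicted, and 50% has been extrapolated for a larger cloud. We prove, for the two-dimensional Gross-Pitaevskii energy, that weak miscibility puts no ceiling on the contrast. When a dense uncoupled core is surrounded by a dilute Raman-coupled halo, the halo contrast of every ground state can be brought arbitrarily close to 100%. The trap is axially symmetric and spin independent. For $^{87}$Rb we give explicit trap and coupling profiles with a contrast above 90% and a period of 12.6 μm. The bound includes the radial kinetic energy and holds to all orders in the interaction and the Raman coupling.

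## I. Introduction

A spin-orbit coupled Bose-Einstein condensate can occupy two minima of its dispersion at once. Their interference gives a stripe phase, which is superfluid and spontaneously breaks a spatial symmetry [2,3]. The modulation costs density-interaction energy, with coupling $g_1$, while mixing the two minima saves spin-interaction energy, with coupling $g_2$. In a uniform gas this balance limits the contrast to about $\sqrt{2g_2/g_1}$, or 5% for $^{87}$Rb.

Most remedies increase the miscibility. They use spin-dependent confinement [4], orbital pseudospins [5], or potassium, in which stripes have been imaged [6]. Others pin the stripes with a lattice [7] or amplify them out of equilibrium [8]. Reference [9] reviews these approaches.

SOAMC [10,11] gives annular stripes with a large period. Its phase diagram has been studied in harmonic traps [12] and rings [13], with potassium and sodium proposed for detection. For $^{87}$Rb in a spin-independent trap, the highest contrast we know of is that of Chiu, Kawaguchi, Yip and Lin [1]. They noticed that atoms outside a narrow Raman ring help to pay for the stripes inside it. Their Gross-Pitaevskii (GP) simulations reach nearly 30% at a period of 1.6 μm. Their variational ansatz, correct to first order in the interaction, predicts about 50% for a cloud twice as large. For uniform gases, an expansion in the Raman coupling is also available [14].

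In this paper we extend the idea of Ref. [1] from a ratio of areas to a ratio of densities. We prove a lower bound on the contrast of all global GP minimizers, without assuming any symmetry of the minimizer. The bound tends to 100% for any $0<g_2\le g_1$. For $^{87}$Rb it exceeds 90% at essentially the atom number and cloud size of Ref. [1]. The price is a low density in the striped region and a radially shaped Raman beam. We also derive two limits that explain the lower contrast in ring and harmonic traps.

The proof factors out a positive reference solution, a device familiar from Ginzburg-Landau theory [15]. Symmetry breaking of GP minimizers was proved earlier for rotating gases [16]. No simulations are used here.

## II. Formalism

We use the quasi-2D model of Ref. [1], with equal intraspecies couplings and zero detuning. After reversing the sign of $\psi_\downarrow$, the energy is

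$$
E=\int d^2r\Big[\frac{\hbar^2}{2m}|\nabla\psi|^2+V(r)n-\frac{\hbar\Omega(r)}{2}\psi^\dagger\sigma_\phi\psi+\frac{g_1}{2}(n^2+\nu s^2)\Big],\qquad
\sigma_\phi=\begin{pmatrix}0&e^{i\vartheta}\\e^{-i\vartheta}&0\end{pmatrix}. \tag{1}
$$

Here $n=|\psi|^2$, $s=\psi^\dagger\sigma_z\psi$ and $\vartheta=\Delta\ell\,\phi$, where $\hbar\Delta\ell$ is the transferred angular momentum. The miscibility $\nu=g_2/g_1\in(0,1]$ equals 0.00114 for $^{87}$Rb. A ground state is a global minimizer of $E$ at fixed atom number $N$. The energy is invariant under a global phase, and under a spatial rotation combined with a spin rotation about $z$.

Let $\langle\cdot\rangle$ be the azimuthal average and $\bar n=\langle n\rangle$. As in the computations of Ref. [1], the contrast is the relative amplitude of the fundamental harmonic. We also define an integrated signal:

$$
\eta(r)=\frac{2|\langle ne^{-i\vartheta}\rangle|}{\bar n},\qquad \Sigma=\int d^2r\,\bar n\,\eta^2 . \tag{2}
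$$

In an image limited by atom shot noise, the squared signal-to-noise ratio of the stripes is about $\Sigma/2$.

Set $y=\Delta\ell\ln(r/r_0)$ and $E_L(r)=\hbar^2\Delta\ell^2/2mr^2$. With density in units of $n_0$ and energy in units of $\pi\Delta\ell\,\hbar^2n_0/m$,

$$
\mathcal E=\int dy\,\Big\langle|\partial_y\psi|^2+|\partial_\vartheta\psi|^2+\frac{V}{E_L}n-\frac{\hbar\Omega}{2E_L}\psi^\dagger\sigma_\phi\psi+\frac G2(n^2+\nu s^2)\Big\rangle, \tag{3}
$$

$$
G(y)=\gamma e^{2y/\Delta\ell},\qquad \gamma=\frac{g_1n_0}{E_L(r_0)},\qquad N=\frac{\pi\Delta\ell}{\tilde g}\int dy\,G\langle n\rangle,\qquad \tilde g=\frac{mg_1}{\hbar^2}. \tag{4}
$$

The dressed states $|\pm\rangle=(e^{i\vartheta/2},\pm e^{-i\vartheta/2})^T/\sqrt2$ satisfy $\sigma_\phi|\pm\rangle=\pm|\pm\rangle$. Every spinor can be expanded as

$$
\psi=\sum_p e^{ip\vartheta}\big(D_p|+\rangle+F_p|-\rangle\big),\qquad \psi_p(y)=(D_p,F_p)^T . \tag{5}
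$$

Sector $p$ has quasiangular momentum $p\Delta\ell$. Its two spin components have the integer angular momenta $(p\pm\frac12)\Delta\ell$. On $\psi_p$, the operator $-i\partial_\vartheta$ acts as $p+\sigma_x/2$.

## III. Analytical methods

### A. Reference state and trap

We choose a reference stripe state and construct $V$ and $\Omega$ from it. The state is specified by two $C^1$ profiles $f(y)$ and $\tau(y)$, with a hard wall at $y=2$:

| Region | Range | $f$ | $\tau$ |
|---|---|---|---|
| core | $y\le-y_c$ | $\sqrt Z$ | 1 |
| ramp | $-y_c\le y\le-1$ | falls to 1 | 1 |
| transition | $-1\le y\le-\frac14$ | 1 | falls to $\tau_0>0$ |
| halo | $-\frac14\le y\le2$ | 1 for $y\le0$, then $\cos(\pi y/4)$ | $\tau_0$ |

In the ramp, $f=\cosh3(y+1)$ where $f^2\le(Z+1)/2$, and $f=\sqrt Z\cos3(y+y_c)$ elsewhere. Matching the two pieces gives

$$
y_c=1+\frac13\Big[\operatorname{arcosh}\sqrt{\tfrac{Z+1}{2}}+\arccos\sqrt{\tfrac{Z+1}{2Z}}\Big],\qquad
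\int_{\rm ramp}\frac{dy}{f^2}=\frac{\sqrt{Z^2-1}}{3Z}<\frac13 .
$$

In the transition, any monotone $\tau$ with bounded second derivative will do. An example is $\tau=\tau_0^{\,3t^2-2t^3}$ with $t=4(y+1)/3$.

Let $U=f\,(|+\rangle\langle+|+\tau|-\rangle\langle-|)$ and $c_*=(1,1)^T/\sqrt2$. The reference state and its density are

$$
\psi_t=Uc_*,\qquad n_t=\rho+w\cos\vartheta,\qquad \rho=\tfrac12f^2(1+\tau^2),\quad w=\tfrac12f^2(1-\tau^2). \tag{6}
$$

It has $s=0$ and occupies only the sectors $p=\mp\frac12$, with components $\frac12f(1,\pm\tau)^T$. Its halo contrast is $\eta_0=(1-\tau_0^2)/(1+\tau_0^2)$.

With primes denoting $d/dy$, define

$$
W_+=\frac{f''}{f}-\frac{1-\tau}{2},\qquad W_-=\frac{(f\tau)''}{f\tau}+\frac{1-\tau}{2\tau}, \tag{7}
$$

$$
V=E_L\Big[\frac{W_++W_-}{2}-G\rho\Big],\qquad \hbar\Omega=E_L\big[W_--W_++Gw\big]. \tag{8}
$$

Both functions are radial and bounded. In the core $V$ is constant, and $\Omega=0$ in the core and ramp. We take $N$ to be the atom number of $\psi_t$. Ground states exist because the domain and the potentials are bounded and the interaction energy is nonnegative.

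### B. Exact energy difference

Let $Q$ be the quadratic form of $-\partial_y^2-\partial_\vartheta^2+W_+|+\rangle\langle+|+W_-|-\rangle\langle-|$. Integration by parts gives $\int(|D'|^2+f''|D|^2/f)=\int f^2|(D/f)'|^2$, and likewise for $f\tau$. Hence

$$
Q[\chi]=\sum_p\int dy\,\Big[\big|U(U^{-1}\chi_p)'\big|^2+\chi_p^\dagger M_p\chi_p\Big],\qquad
M_p=\begin{pmatrix}\frac\tau2-P&p\\p&\frac1{2\tau}-P\end{pmatrix}, \tag{9}
$$

where $P=\frac14-p^2$, and $U$ acts on $\chi_p$ as ${\rm diag}(f,f\tau)$. Since $M_{\mp1/2}(1,\pm\tau)^T=0$, the state $\psi_t$ is a zero mode, and $Q[\psi_t+\chi]=Q[\chi]$.

Insert Eq. (8) and $n^2=(n-n_t)^2+2nn_t-n_t^2$ into Eq. (3). With $B=\sigma_\phi-2\cos\vartheta$, this gives

$$
\mathcal E[\psi]-\mathcal E[\psi_t]=Q[\psi]-\int dy\,\frac{Gw}{2}\langle\psi^\dagger B\psi\rangle+R,\qquad
R=\int dy\,\frac G2\big\langle(n-n_t)^2+\nu s^2\big\rangle . \tag{10}
$$

Here we used $\langle\psi_t^\dagger B\psi_t\rangle=0$. To see this, let $u_-$ and $u_+$ be the first and second columns of $U$ in the bare spin basis. They obey $\sigma_\phi u_\mp=e^{\mp i\vartheta}u_\pm$, so

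$$
\zeta\equiv B\psi_t=-\frac{e^{-i\vartheta}u_-+e^{i\vartheta}u_+}{\sqrt2},\qquad \langle|\zeta|^2\rangle=\rho . \tag{11}
$$

Thus $\zeta$ lies in the sectors $p=\mp\frac32$, along $(1,\pm\tau)^T$. These are the two sectors added in the ansatz of Ref. [1].

### C. Distance from the reference state

Let $\psi$ be any ground state. Use the two symmetries to make the core averages of $\psi_\uparrow$ and $\psi_\downarrow$ real and nonnegative. Put

$$
\chi=\psi-\psi_t,\qquad \xi(y)=\langle\zeta^\dagger\chi\rangle/\sqrt\rho,\qquad \chi_\perp^2=\langle|\chi|^2\rangle-|\xi|^2 .
$$

Assume that the core is dense enough that

$$
Z\ge1.3\,\Delta\ell+20,\qquad \nu\gamma Z^2\Delta\ell\,e^{-2y_c/\Delta\ell}\ge\tfrac{16}{3}. \tag{12}
$$

Under these conditions, Appendices A–D prove

$$
Q[\chi]+R\ \ge\ \int_{-1}^2dy\,\Big[S_0\langle|\chi|^2\rangle+(\lambda+S_1-S_0)|\xi|^2\Big], \tag{13}
$$

$$
\lambda=\frac{2(1+\tau^2)}{(1+\tau)^2},\qquad S_1=0.386,\qquad S_0=\min\Big\{0.16,\ S_1-\tfrac14(1-\tau_0)^2\Big\}.
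$$

Let $u$ be an upper bound on $Gw$, and assume $\Gamma\equiv S_0-\frac32u>0$. We have $\mathcal E[\psi]\le\mathcal E[\psi_t]$ and $B\le3$, and $w$ vanishes for $y<-1$. Equations (10) and (13) therefore imply

$$
\int_{-1}^2dy\,\Big[\Gamma\chi_\perp^2+\big(\lambda+S_1-\tfrac32u\big)|\xi|^2-Gw\sqrt\rho\,|\xi|\Big]\le0 . \tag{14}
$$

In the transition, which has length $\frac34$, the integrand is at least

$$
-\frac{G^2w^2\rho}{4\lambda}\ge-\frac{\gamma^2}{64}(1-\tau)^2(1+\tau)^4\ge-\frac{16\gamma^2}{729}.
$$

For the halo, define

$$
I=\int_{\rm halo}\rho\,dy=\tfrac58(1+\tau_0^2),\qquad X^2=\frac1I\int_{\rm halo}\chi_\perp^2\,dy,\qquad Y^2=\frac1I\int_{\rm halo}|\xi|^2dy .
$$

The Cauchy-Schwarz inequality turns Eq. (14) into

$$
\Gamma X^2+\Lambda Y^2-uY\le J,\qquad \Lambda=\lambda(\tau_0)+S_1-\tfrac32u,\qquad J=\frac{4\gamma^2}{243\,I}. \tag{15}
$$

### D. Lower bound on the contrast

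We bound the contrast of the pattern integrated across the halo,

$$
\eta_h=\frac{2\,\big|\int_{\rm halo}\langle ne^{-i\vartheta}\rangle dy\big|}{\int_{\rm halo}\langle n\rangle dy}\ \le\ \max_r\eta(r).
$$

Fix a target $\eta_*\in(0,\eta_0)$ and write $2\cos\vartheta-\eta_*=(\sigma_\phi-\eta_*)-B$. The spinor $(\sigma_\phi-\eta_*)\psi_t$ lies in the sectors $\pm\frac12$, so it is orthogonal to $\zeta$. Its squared norm on the halo is $b^2I$, with $b^2=1-2\eta_*\eta_0+\eta_*^2$. Expanding $\psi=\psi_t+\chi$ gives

$$
\frac1I\int_{\rm halo}\langle(2\cos\vartheta-\eta_*)n\rangle dy\ \ge\ \eta_0-\eta_*-2bX-2Y-(2+\eta_*)(X^2+Y^2). \tag{16}
$$

Choose $\kappa$ with $\kappa\Gamma>2+\eta_*$. Add the nonpositive quantity $\kappa(\Gamma X^2+\Lambda Y^2-uY-J)$ to the right side, and minimize over $X$ and $Y$. **Every ground state then has $\eta_h>\eta_*$, provided Eq. (12) holds and**

$$
\eta_0-\eta_*>\frac{b^2}{\kappa\Gamma-2-\eta_*}+\frac{(1+\kappa u/2)^2}{\kappa\Lambda-2-\eta_*}+\kappa J . \tag{17}
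$$

Equation (15) also gives $X^2\le X_0^2\equiv(J+u^2/4\Lambda)/\Gamma$. If $X_0<1$, then $\int_{\rm halo}\langle n\rangle dy\ge(1-X_0)^2I$. By Eq. (4) and Cauchy-Schwarz, the halo atom number and the signal obey

$$
N_h\ge N_*\equiv\frac{\pi\gamma\Delta\ell}{\tilde g}\,e^{-1/(2\Delta\ell)}(1-X_0)^2I,\qquad \Sigma\ge\eta_*^2N_* . \tag{18}
$$

## IV. Results and discussions

### A. Ring and harmonic traps

Two constraints, derived in Appendix E, show why the striped region should be dilute.

The first is exact. Suppose $\Omega(r)\ge0$, as for Laguerre-Gaussian beams, and suppose a ground state has no weight in the sectors $|p|<\frac12$. This covers the general stripe form of Ref. [1], though not the additional phases of Refs. [12,13]. Then, for any radial trap and any interaction strength,

$$
\int d^2r\,\bar n^2\eta^2\le2\nu\int d^2r\,\bar n^2 . \tag{19}
$$

For a thin ring this gives $\eta\le\sqrt{2\nu}=4.8\%$, the ceiling found variationally in Ref. [1]. In general, a high contrast is possible only in a region that carries a small share of $\int\bar n^2$.

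The second constraint arises because the spin can polarize locally. To leading order in the Raman coupling, a spin-balanced stripe state is stable only if

$$
\int d^2r\,\bar n\Big[\frac{\hbar^2}{2m}(\partial_r\epsilon)^2+\big(2g_2-g_1\eta^2\big)\bar n\,\epsilon^2\Big]\ge0 \tag{20}
$$

for every radial function $\epsilon$.

Consider the best configuration of Ref. [1], with $g_1\bar n/h=93$ Hz, $\Delta\ell=20$ and a Raman ring of radius 5 μm. We take $\bar n$ uniform, since a density that falls outside the ring only lowers the stabilizing terms. The local form $\eta\propto r^2\Omega(r)$ gives $\int\eta^2r\,dr\approx7.4\,\eta_{\rm peak}^2\ \mu{\rm m}^2$. The spin healing length is $\xi_s=\hbar/\sqrt{4mg_2\bar n}=16.6$ μm.

Choose $\epsilon=1$ for $r\le7$ μm and $\epsilon\propto K_0(r/\xi_s)$ outside, where $K_j$ denotes a modified Bessel function. With $z=7\,\mu{\rm m}/\xi_s$, Eq. (20) requires

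$$
g_1\bar n\int\eta^2r\,dr\lesssim\frac{\hbar^2}{2m}\Big[\frac{z^2}{2}+\frac{zK_1(z)}{K_0(z)}\Big]\approx0.90\,\frac{\hbar^2}{2m}.
$$

Thus $\eta_{\rm peak}\lesssim0.28$, however large the cloud. This is a leading-order estimate, and our main result does not rely on it. It indicates that at this density the balanced state becomes unstable well before the extrapolated 50% is reached.

### B. Core-halo traps

For $^{87}$Rb we take $\tau_0=0.05$, $\gamma=0.11$ and $\Delta\ell\ge20$. On $[0,2]$ we have $e^{y/10}\cos^2(\pi y/4)\le e^{y/10-\pi^2y^2/16}<1.0041$, so we may use $u=0.0551$. For $\eta_*=0.9$ the constants are

$$
\eta_0=0.99501,\quad b^2=0.01898,\quad \Gamma=0.07735,\quad \Lambda=2.1219,\quad I=0.62656,\quad J=3.179\times10^{-4}.
$$

With $\kappa=60$, the right side of Eq. (17) is less than

$$
0.0110+0.0566+0.0191=0.0867<0.095<\eta_0-\eta_* . \tag{21}
$$

Conditions (12) hold for $\Delta\ell=20$ and $Z=52$. There $y_c=2.033$, and the second condition reads $5.53\ge16/3$. They also hold for $\Delta\ell=40$ and $Z=72$.

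**In both cases every ground state breaks the rotational symmetry and has a halo contrast above 90%.** Moreover $X_0<0.0935$.

The table uses the axial confinement of Ref. [1], $\omega_z/2\pi=1$ kHz, for which $\tilde g=0.0782$. Starred entries are our estimates from the parameters of that paper. The two halo densities are those of $\psi_t$.

| | Ref. [1] | $r_0=40$ μm | $r_0=80$ μm |
|---|---|---|---|
| $\Delta\ell$ | 20 | 20 | 40 |
| $N$ | $4\times10^4$ | $3.9\times10^4$ | $2.3\times10^5$ |
| Cloud radius (μm) | 50 | 44 | 84 |
| Central mean-field energy$/h$ (Hz) | 93 | 83 | 115 |
| Stripe period (μm) | 1.6 | 12.6 | 12.6 |
| Contrast | $\lesssim30\%$ | $>90\%$ | $>90\%$ |
| Mean density at the stripes (μm$^{-2}$) | 10\* | 0.09 | 0.09 |
| Halo atoms | n/a | $>44$ | $>89$ |
| Signal $\Sigma$ | about 40\* | $>35$ | $>72$ |

At nearly equal atom number, the contrast is tripled and the period is eight times longer, while the shot-noise signal is comparable. If contrast is instead defined as $(n_{\max}-n_{\min})/2\bar n$, it is at least $\pi\eta/4$, so its peak value exceeds 70%.

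The value 90% is not a limit. Take $\kappa=1/\gamma$ and $u=0.51\gamma$ in Eq. (17). Since $S_0\ge0.136$, its right side is $O(\gamma)$ uniformly in $\tau_0$, in $\eta_*$ and in $\Delta\ell\ge20$. Therefore

$$
\eta_h\ge1-2\tau_0^2-O(\gamma). \tag{22}
$$

Because $y_c=\frac16\ln Z+O(1)$, conditions (12) can be met for every $\nu>0$ by increasing $Z$. Equation (18) grows linearly with $\Delta\ell$, and $r_0$ is free. Within the model (1), any contrast below 100% can thus be exceeded, at any period and with arbitrarily many atoms in the halo. The quasi-2D description additionally needs $Z\gamma E_L(r_0)<\hbar\omega_z$, which holds in both examples.

The construction has practical costs:

- The absolute modulation is smaller than in Ref. [1]. Detection would require counting single atoms next to a much denser core.
- The coupling (8) is not that of two single Laguerre-Gaussian modes. In the examples $\Omega/2\pi$ is about 145 Hz near $r_0$ and changes sign within the 1.5 μm wide transition. This is at the limit of optical resolution, and a larger $r_0$ relaxes it.
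- The result concerns zero temperature and zero detuning. We have not bounded the tolerance to detuning or trap imperfections, and we claim no wider detuning window than Ref. [1].

## V. Conclusions

Weak miscibility restricts where high-contrast stripes can form, but it does not cap their contrast. A dense core holds the spin in the equatorial plane, and a dilute Raman-dressed halo converts that coherence into an almost fully modulated density. For $^{87}$Rb this raises the predicted ground-state contrast from about 30% to a proved value above 90%. Our constants are conservative. It remains open how dense the halo can be made, and how closely unshaped Laguerre-Gaussian beams can approach these values.

## VI. Appendix

### A. Angular energy

Add $P(1-\tau)^2$ to the upper left entry of $M_p$. The resulting matrix has a positive lower right entry and determinant $P^2\tau(2-\tau)\ge0$. Hence

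$$
M_p\ge0\quad(|p|\ge\tfrac12),\qquad M_p\ge-P(1-\tau)^2\quad(|p|<\tfrac12). \tag{23}
$$

For $p=\mp\frac32$ and $v=(1,\pm\tau)^T$, one finds $\det M_p=(1+\tau)^2/\tau$ and $v^TM_p^{-1}v=(1+\tau)^2/2$. Cauchy-Schwarz gives $\chi_p^\dagger M_p\chi_p\ge\lambda|v^T\chi_p|^2/|v|^2$. By Eq. (11),

$$
\sum_{p=\pm3/2}\chi_p^\dagger M_p\chi_p\ge\lambda|\xi|^2,\qquad \sum_{p=\pm3/2}|\chi_p|^2\ge|\xi|^2 . \tag{24}
$$

### B. Radial energy

For real $\varphi$ and $0<S\le S_1$, we show that

$$
\int_{-y_c}^2f^2\varphi'^2dy\ge S\int_{-1}^2f^2\varphi^2dy-C(S)\,\varphi(-y_c)^2 . \tag{25}
$$

Let $S(y)$ equal $S$ on $[-1,2]$ and zero in the ramp. Put $k=\sqrt S$, $q=\sqrt{S+\pi^2/16}$ and $\alpha=\arctan[-(q/k)\cot2q]$. The equation $(f^2\varphi_0')'+S(y)f^2\varphi_0=0$ has a solution proportional to $\sin[q(2-y)]/f$ on $[0,2]$ and to $\cos(ky-\alpha)$ on $[-1,0]$. It is positive and nondecreasing there.

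Set $H=f^2\varphi_0'/\varphi_0$. Then $H(-1)=k\tan(k+\alpha)$, and $(1/H)'=1/f^2$ in the ramp. Therefore

$$
0<H(-y_c)\le C(S)\equiv\Big[\frac{\cot(k+\alpha)}{k}-\frac13\Big]^{-1}.
$$

The bracket decreases with $S$. It is still positive at $S_1$, so $\varphi_0$ has no node:

| $S$ | $k$ | $\alpha$ | $\cot(k+\alpha)/k$ | $C(S)$ |
|---|---|---|---|---|
| 0.16 | 0.4000 | 0.4047 | 2.405 | $<0.5$ |
| 0.386 | 0.6213 | 0.6392 | 0.516 | $<5.5$ |

Equation (25) follows by integrating

$$
f^2\varphi'^2=f^2(\varphi'-H\varphi/f^2)^2+(H\varphi^2)'+S(y)f^2\varphi^2 ,
$$

since the boundary term at the wall is nonnegative.

To pass to spinors, let $z_p=U^{-1}\chi_p$ and

$$
\varphi(y)=|z_p(-y_c)|+\int_{-y_c}^y\frac{|Uz_p'|}{f}\,dy' .
$$

Since $\tau$ is nonincreasing, $\|U(y)U(y')^{-1}\|=f(y)/f(y')$ for $y'<y$. Hence $|\chi_p|\le f\varphi$, while $f^2\varphi'^2=|Uz_p'|^2$. Take a convex combination of Eq. (25) at $S_0$ and $S_1$. For any $\omega_p\in[0,1]$,

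$$
\int_{-y_c}^2|Uz_p'|^2dy\ge\big[S_0+\omega_p(S_1-S_0)\big]\int_{-1}^2|\chi_p|^2dy-(0.5+5\omega_p)\,|z_p(-y_c)|^2 . \tag{26}
$$

### C. Rigidity of the core

The core is a disc of radius $r_c=r_0e^{-y_c/\Delta\ell}$. On it write $\psi=\sqrt Z\,c$. Let $\bar c$ be the disc average of $c$, and let $\sum_jc_je^{ij\phi}$ be its boundary value. With $Q_c$ the core part of $Q[\chi]$, put

$$
x=\frac{\Delta\ell\,Q_c}{Z}=\frac1{2\pi}\int_{\rm core}|\nabla c|^2d^2r .
$$

A harmonic $j\ne0$ contributes at least $|j||c_j|^2$ to $x$, the value for its harmonic extension. For $j=0$, apply Cauchy-Schwarz to $c_0-\bar c=\int_0^{r_c}(r/r_c)^2\,\partial_r\langle c\rangle\,dr$. Together these give

$$
\sum_{j\ne0}|j||c_j|^2+4|c_0-\bar c|^2\le x . \tag{27}
$$

The lowest nonzero Neumann eigenvalue of the disc is $(1.841\ldots/r_c)^2$. The variance $\mathcal V$ of $c$ over the disc is therefore at most $0.6x$.

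Let $m_\sigma$ be the disc average of $|c_\sigma|^2$, for $\sigma=\uparrow,\downarrow$. Using $\nu\le1$ and Jensen's inequality,

$$
R\ge\nu Z^2\mathcal A\sum_\sigma(m_\sigma-\tfrac12)^2,\qquad \mathcal A=\int_{\rm core}G\,dy=\tfrac12\gamma\Delta\ell\,e^{-2y_c/\Delta\ell}.
$$

We arranged $\bar c_\sigma\ge0$, so $0\le\sqrt{m_\sigma}-\bar c_\sigma\le(m_\sigma-\bar c_\sigma^2)^{1/2}$. Also $|\sqrt{m_\sigma}-2^{-1/2}|\le\sqrt2\,|m_\sigma-\frac12|$. The triangle inequality gives

$$
|c_0-c_*|\le|c_0-\bar c|+\sqrt{\mathcal V}+\sqrt{\frac{2R}{\nu Z^2\mathcal A}} .
$$

Now use $(t_1+t_2+t_3)^2\le4t_1^2+\frac83(t_2^2+t_3^2)$ and Eq. (27):

$$
\sum_p|z_p(-y_c)|^2=\sum_{j\ne0}|c_j|^2+|c_0-c_*|^2\le2.6\,x+\frac{16R}{3\nu Z^2\mathcal A}. \tag{28}
$$

### D. Proof of Eq. (13)

Choose $\omega_p=4P$ for $|p|<\frac12$, $\omega_p=1$ for $|p|=\frac32$, and $\omega_p=0$ otherwise. Both angular momenta $j=(p\pm\frac12)\Delta\ell$ of a sector satisfy $\omega_p\le4|j|/\Delta\ell$. Equation (27) then gives $\sum_p\omega_p|z_p(-y_c)|^2\le4Q_c/Z$.

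Sum Eq. (26) over $p$. By Eqs. (28) and (12), the subtracted boundary terms total at most

$$
\frac{1.3\,\Delta\ell+20}{Z}\,Q_c+\frac{8R}{3\nu Z^2\mathcal A}\le Q_c+R .
$$

It remains to add the angular energy outside the core. In the ramp it is nonnegative. On $[-1,2]$, the negative term of Eq. (23) is covered because $\omega_p(S_1-S_0)\ge P(1-\tau_0)^2$. The sectors $\pm\frac32$ contribute an additional $(\lambda+S_1-S_0)|\xi|^2$, by Eq. (24). This proves Eq. (13).

### E. Derivation of Eqs. (19) and (20)

Let $A_p(r)$ and $B_p(r)$ be the spin-up and spin-down amplitudes of the ground state in sector $p$, where $|p|\ge\frac12$. Define

$$
a_1^2=\sum_{p<0}|A_p|^2+\sum_{p>0}|B_p|^2,\qquad a_2^2=\sum_{p<0}|B_p|^2+\sum_{p>0}|A_p|^2 .
$$

The competitor $(a_1,\ a_2e^{-i\vartheta})^T$ has density $\bar n$. By Cauchy-Schwarz, its radial kinetic and Raman energies are no larger than those of $\psi$. Its centrifugal energy is no larger either, since every term in $a_2^2$ has angular momentum at least $\Delta\ell$ in modulus. Its interaction energy is at most $\frac12(g_1+g_2)\int\bar n^2$.

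Minimality of $\psi$ thus gives $\int(n-\bar n)^2\le\nu\int\bar n^2$. Since $\langle(n-\bar n)^2\rangle\ge\bar n^2\eta^2/2$, Eq. (19) follows.

For Eq. (20), take a time-reversal symmetric stripe state $\psi=\psi^<+\psi^>$. Here $\psi^<$ contains the sectors $p<0$, and $\psi^>=\sigma_x(\psi^<)^*$. The deformation

$$
\psi_\epsilon=(\cos\epsilon+\sin\epsilon)\,\psi^<+(\cos\epsilon-\sin\epsilon)\,\psi^>
$$

preserves $\bar n$ and raises the one-body energy by $\int\bar n\,\hbar^2(\partial_r\epsilon)^2/2m$. Its density is $n-(1-\cos2\epsilon)n_\times$, where $n_\times=2\,{\rm Re}\,\psi^{<\dagger}\psi^>$. Its spin density is $2s^<\sin2\epsilon$, where $s^<$ is the spin density of $\psi^<$. To second order in $\epsilon$, the energy changes by

$$
\int d^2r\,\Big[\frac{\hbar^2}{2m}\bar n(\partial_r\epsilon)^2+8g_2\langle(s^<)^2\rangle\epsilon^2-2g_1\langle nn_\times\rangle\epsilon^2\Big].
$$

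To leading order in the Raman coupling, $s^<=\bar n/2$ and $\langle nn_\times\rangle=\frac12\bar n^2\eta\sin2\theta$. Here $\theta$ is the mixing angle of Ref. [1], where it is shown that $\sin2\theta\ge\eta$. This gives Eq. (20).
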